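\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\H{\mathcal{H}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\Ms{\mathcal{M}_s}
\def\Sym{\mathcal{S}_{s,\Omega}}
\def\SLA{\mathcal{SLA}}
\def\dd{\mathbf{d}}
\def\alphaflat{\alpha_{\mu,s}^{\operatorname{flat}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Small local action and symmetric measures]{Small local action and symmetric measures: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s<d$. Jaye and Merch\'an proved that an odd homogeneous kernel has small local action on a measure of finite upper $s$-density precisely when the transportation distance from the measure to the symmetric measures tends to zero almost everywhere. We give a short proof that uses neither Egorov's theorem nor any covering or differentiation theorem. The action is added to the density ratio as a penalty, so that one inequality gives both the growth and the symmetry of blow-ups. We also derive the three applications of the theorem without appealing to earlier classifications of symmetric measures.
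\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of Jaye and Merch\'an \cite{JM}, which describes the measures on which a singular integral has small local action.

Let $d\geq 2$ and $0<s<d$, and let $\Omega:\R^d\to\R^N$ be Lipschitz, odd and homogeneous of degree one. For $\tau\in(0,1)$, let $\eta^\tau$ equal $1$ on $[0,1-\tau]$, vanish on $[1,\infty)$, and be affine in between.\footnote{This is the only cut-off with these values and Lipschitz norm at most $1/\tau$, which is what \cite{JM} requires.}

\begin{definition}
The kernel $\Omega$ has \emph{small local action} on a measure $\mu$ if, for each $\tau\in(0,1)$,
\begin{equation}\tag{$\SLA$}
\lim_{r\to0}\frac1{r^{s+1}}\int\Omega(x-y)\,\eta^\tau\Bigl(\frac{|x-y|}{r}\Bigr)d\mu(y)=0\quad\text{for $\mu$-a.e. }x.
\end{equation}
\end{definition}

We consider measures of \emph{finite upper density}, meaning that
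$$\overline D_{\mu,s}(x):=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^s}<\infty\quad\text{for $\mu$-a.e. }x.$$
For these, $(\SLA)$ follows from the almost everywhere existence of principal values for the kernel $\Omega(x)/|x|^{s+1}$ \cite[Appendix A]{JM}; see \cite{JM2} for its role in that subject. Mattila \cite{M}, Mattila and Preiss \cite{MP}, and Huovinen \cite{H} studied principal values for measures of positive lower density by means of the following notion.

\begin{definition}
Let $S(\Omega,\nu)$ be the set of points $x$ such that
$$\int_{B(x,r)}\Omega(x-y)\,d\nu(y)=0\quad\text{for every }r>0.$$
The measure $\nu$ is \emph{$\Omega$-symmetric} if $\supp\nu\subset S(\Omega,\nu)$.
\end{definition}

Write $\Ms$ for the class of measures with $\nu(B(x,r))\le r^s$ for all balls, $\Sym$ for its $\Omega$-symmetric members, and $\Sym^x$ for those $\nu\in\Sym$ with $x\in S(\Omega,\nu)$. Fix a smooth radial function $0\le\varphi\le1$ that equals $1$ on $B(0,3)$ and is supported in $B(0,4)$. The transportation number of \cite{JM}, a variant of Tolsa's \cite{To}, is
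$$\alpha_{\mu,\Omega,s}(B(x,r))=\inf_{\nu\in\Sym^x}\ \sup_f\ \Bigl|\frac1{r^s}\int\varphi\Bigl(\frac{y-x}{r}\Bigr)f(y)\,d(\mu-c_{\mu,\nu}\nu)(y)\Bigr|.$$
Here $f$ ranges over the $\frac1r$-Lipschitz functions compactly supported in $B(x,4r)$. The number $c_{\mu,\nu}$ is the ratio of the integrals of $\varphi(\frac{\cdot-x}{r})$ against $\mu$ and $\nu$, and is $0$ if the latter vanishes.

Finally, put $\mu_{x,r}(A)=r^{-s}\mu(x+rA)$. A \emph{blow-up} of $\mu$ at $x$ is a weak limit, possibly zero, of $\mu_{x,r_j}$ along a sequence $r_j\to0$.

\begin{thm}[Jaye--Merch\'an]\label{main}
If $\mu$ has finite upper density, the following are equivalent:
\begin{enumerate}
\item[(i)] $(\SLA)$ holds;
\item[(ii)] for $\mu$-a.e. $x$, every blow-up of $\mu$ at $x$ is a constant multiple of a measure in $\Sym^0$;
\item[(iii)] $\lim_{r\to0}\alpha_{\mu,\Omega,s}(B(x,r))=0$ for $\mu$-a.e. $x$.
\end{enumerate}
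\end{thm}

The equivalence of (i) and (iii) is \cite[Theorem 1.4]{JM}. No lower density is assumed. The proof in \cite{JM}, the only one known to us, builds on the tangent measures of Preiss \cite{P} as used by Mattila \cite{M} and Vihtil\"a \cite{V}. It makes the convergence in $(\SLA)$ uniform by Egorov's theorem, and picks a point by the density theorem for arbitrary Radon measures, which rests on Besicovitch's covering theorem. It then shows that a blow-up is non-zero, that it has the right growth, and that it is symmetric, each by its own argument.

We keep the blow-up and make two changes. First, we work with the \emph{penalized density}
$$(\text{density ratio})+m\cdot|\text{local action}|.$$
Under $(\SLA)$ its upper limit does not depend on $m$. A bound for it passes to blow-ups by lower semicontinuity, and letting $m\to\infty$ gives growth and symmetry together. Second, all we need to know about the sets where this bound holds follows from Tonelli's theorem, applied to the classical integral of Marcinkiewicz \cite[Chapter I, \S2]{St}. The easy implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are condensed forms of the arguments in \cite{JM}.

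Theorem \ref{main} is applied in \cite{JM} to three kinds of kernel. For integer $s$, define $\alphaflat$ as above, with $\nu$ ranging over the measures $\H^s|_L$ for $s$-planes $L\ni x$. For odd $k\ge1$, a \emph{$k$-spike} is a positive multiple of length on $m$ concurrent lines in $\mathbb C$ with consecutive angles $\pi/m$, where $m$ divides $k$. We say that $\mu$ has \emph{zero density} if $\overline D_{\mu,s}=0$ $\mu$-a.e.

\begin{thm}[{\cite[Theorems 1.2, 1.5, 1.6]{JM}}]\label{apps}
Let $\mu$ have finite upper density.
\begin{enumerate}
\item Let $\Omega(x)=x$. If $s\notin\mathbb Z$, then $(\SLA)$ is equivalent to zero density. If $s\in\mathbb Z$, it is equivalent to $\alphaflat(B(x,r))\to0$ as $r\to0$ for $\mu$-a.e. $x$.
\item Let $d=2$ and $\Omega(z)=z^k/|z|^{k-1}$ with $k\geq1$ odd. If $s\ne1$, then $(\SLA)$ is equivalent to zero density. If $s=1$, it is equivalent to \textup{(iii)}, and the non-zero members of $\mathcal S^z_{1,\Omega}$ are the $k$-spikes in $\mathcal M_1$ whose support contains $z$.
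\item Let $d-1<s<d$. Suppose that $|x|^p\Omega(x)$ is real analytic on $\R^d$ for some integer $p$, and that the Fourier transform of $\operatorname{p.v.}\Omega(x)/|x|^{d+1}$ has no zero on the unit sphere. Then $(\SLA)$ is equivalent to zero density.
\end{enumerate}
\end{thm}

The non-integer case of (1) implies a theorem of Ruiz de Villa and Tolsa \cite{RVT}. In \cite{JM}, parts (1) and (2) rely on structure theorems from \cite{JNT} and \cite{H}. We prove all three parts directly in Section \ref{specific}, which is not needed for Theorem \ref{main}.

\section{Preliminaries and Notation}

\subsection{Sets, functions and measures}
\begin{itemize}
\item Balls are open. Measures are locally finite Borel measures, non-negative unless stated otherwise.
\item $\F$ is the set of $1$-Lipschitz functions compactly supported in $B(0,4)$. They satisfy $|f|\le4$.
\item $\Psi_\tau(z)=\Omega(z)\eta^\tau(|z|)$. This is a Lipschitz function vanishing outside $B(0,1)$.
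\item $\dd(\sigma,\nu)=\sup_{f\in\F}|\int f\varphi\,d(\sigma-c_{\sigma,\nu}\nu)|$, where $c_{\sigma,\nu}$ is computed at $x=0$, $r=1$.
\end{itemize}

\subsection{Weak convergence}
We write $\sigma_j\to\sigma$ if $\int f\,d\sigma_j\to\int f\,d\sigma$ for all compactly supported continuous $f$. We use three standard facts; see \cite[Chapter 1]{M1} for the first two.
\begin{itemize}
\item[(W1)] A sequence of measures that is bounded on each ball has a convergent subsequence.
\item[(W2)] If $\sigma_j\to\sigma$ and $U$ is open, then $\sigma(U)\le\liminf_j\sigma_j(U)$.
\item[(W3)] If $\sigma_j\to\sigma$, then $\int f\,d\sigma_j\to\int f\,d\sigma$ uniformly over any equicontinuous family of functions supported in a fixed ball. (By the Arzel\`a--Ascoli theorem, such a family is totally bounded in the uniform norm.)
\end{itemize}
Applying (W3) to the translates of a test function, we see that
\begin{equation}\label{move}
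\sigma_j\to\sigma\ \text{ and }\ y_j\to y\quad\Longrightarrow\quad(\sigma_j)_{y_j,\rho}\to\sigma_{y,\rho}\ \text{ for each }\rho>0.
\end{equation}

\subsection{Basic remarks}

\begin{remark}[Scaling]\label{scaling}
We have $(\mu_{x,r})_{y,\rho}=\mu_{x+ry,\,r\rho}$. The limit in $(\SLA)$ says that $\int\Psi_\tau\,d\mu_{x,r}\to0$. Since $\nu\mapsto\nu_{x,r}$ maps $\Sym^x$ onto $\Sym^0$,
$$\alpha_{\mu,\Omega,s}(B(x,r))=\inf_{\nu\in\Sym^0}\dd(\mu_{x,r},\nu).$$
\end{remark}

\begin{remark}[Radial weights]\label{radial}
If $x\in S(\Omega,\nu)$, the image of the vector measure $\Omega(x-y)\,d\nu(y)$ under $y\mapsto|x-y|$ vanishes on every interval $[0,r)$, and so is zero. Thus $\int\Omega(x-y)\psi(|x-y|)\,d\nu(y)=0$ whenever the integral converges absolutely.
\end{remark}

\section{Proof of Theorem \ref{main}}

We begin with the lemma that carries information from the centre of a blow-up to the rest of its support. Its conclusion is familiar from the theory of tangent measures \cite[Chapter 14]{M1}, where it is drawn from the density theorem. Under a growth bound, Tonelli's theorem suffices.

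\begin{lemma}\label{near}
Let $E$ be a non-empty closed set such that $\mu(B(x,r))\le Mr^s$ for all $x\in E$ and $r\le2r_0$. Then $\mu$-a.e. $x\in E$ has the following property: if $r_j\to0$, $\mu_{x,r_j}\to\nu$ and $y\in\supp\nu\cup\{0\}$, there are points $y_j\to y$ with $x+r_jy_j\in E$.
\end{lemma}

\begin{proof}
Put $\delta(z)=\dist(z,E)$ and
$$I(x)=\int_{B(x,r_0)\setminus E}\frac{\delta(z)}{|x-z|^{s+1}}\,d\mu(z).$$
Let $z\notin E$. The set $E\cap B(z,\min(t,r_0))$ is empty for $t\le\delta(z)$. When non-empty it lies in a ball of radius $2\min(t,r_0)$ centred on $E$. Hence
$$\int_{E\cap B(z,r_0)}\frac{d\mu(x)}{|x-z|^{s+1}}\le(s+1)\int_{\delta(z)}^\infty\frac{M(2t)^s}{t^{s+2}}\,dt=\frac{C}{\delta(z)}.$$
By Tonelli's theorem, $\int_{E\cap B(0,R)}I\,d\mu\le C\mu(B(0,R+r_0))$ for all $R$. So $I(x)<\infty$ for $\mu$-a.e. $x\in E$. Fix such an $x$.

For $y=0$ take $y_j=0$. For $y\in\supp\nu$ we must show that $\delta(x+r_jy)=o(r_j)$. Suppose that $\delta(x+r_jy)\ge2\eps r_j$ along a subsequence, with $\eps>0$. Then $\delta\ge\eps r_j$ on $B_j=B(x+r_jy,\eps r_j)$, and
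$$\int_{B_j}\frac{\delta(z)}{|x-z|^{s+1}}\,d\mu(z)\ge\frac{\eps}{(|y|+\eps)^{s+1}}\,\mu_{x,r_j}(B(y,\eps)).$$
The left side tends to $0$, because $I(x)<\infty$ and the balls $B_j$ shrink to $x$ while missing $E$. The right side has a positive lower limit by (W2). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). For integers $m\ge2$, define the penalized density
$$P_m(\sigma)=\sigma(B(0,1))+m\Bigl|\int\Psi_{1/m}\,d\sigma\Bigr|.$$
By (W2), $P_m$ is lower semicontinuous under weak convergence. By \eqref{move}, the countably many sets
$$E_{M,m,n}=\{x:P_m(\mu_{x,r})\le M\text{ for all }0<r\le1/n\},\qquad M,n\in\mathbb N,$$
are therefore closed, and each satisfies the growth hypothesis of Lemma \ref{near}. So $\mu$-a.e. $x$ has the property in the lemma for every one of these sets that contains it. By $(\SLA)$, $\mu$-a.e. $x$ also satisfies
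\begin{equation}\label{limsup}
\limsup_{r\to0}P_m(\mu_{x,r})=\overline D_{\mu,s}(x)<\infty\quad\text{for every }m.
\end{equation}
Fix such an $x$, an integer $M>\overline D_{\mu,s}(x)$, and a blow-up $\nu=\lim_j\mu_{x,r_j}$.

Let $y\in\supp\nu\cup\{0\}$, $\rho>0$ and $m\ge2$. By \eqref{limsup}, $x\in E_{M,m,n}$ for some $n$, so there are $y_j\to y$ with $x+r_jy_j\in E_{M,m,n}$. By \eqref{move}, the measures $\mu_{x+r_jy_j,\,r_j\rho}=(\mu_{x,r_j})_{y_j,\rho}$ converge to $\nu_{y,\rho}$. Hence
$$P_m(\nu_{y,\rho})\le\liminf_{j\to\infty}P_m(\mu_{x+r_jy_j,\,r_j\rho})\le M.$$
Now let $m\to\infty$. Since $\Psi_{1/m}\to\Omega\chi_{B(0,1)}$ boundedly, we obtain
$$\nu(B(y,\rho))\le M\rho^s\qquad\text{and}\qquad\int_{B(y,\rho)}\Omega(y-z)\,d\nu(z)=0.$$
A ball that meets $\supp\nu$ lies in a ball of twice the radius centred on $\supp\nu$. Thus $\nu/(2^sM)\in\Sym^0$.

\smallskip
(ii)$\Rightarrow$(iii). For any measures $\sigma,\nu$ and any $c\ge0$, the definition of $c_{\sigma,\nu}$ gives $|c_{\sigma,\nu}-c|\int\varphi\,d\nu\le|\int\varphi\,d(\sigma-c\nu)|$. Therefore
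\begin{equation}\label{dbound}
\dd(\sigma,\nu)\le\sup_{f\in\F}\Bigl|\int f\varphi\,d(\sigma-c\nu)\Bigr|+4\Bigl|\int\varphi\,d(\sigma-c\nu)\Bigr|.
\end{equation}
Let $x$ be as in (ii), with $\overline D_{\mu,s}(x)<\infty$. By (W1), every sequence of radii tending to $0$ has a subsequence along which $\mu_{x,r_j}\to c\nu$ with $\nu\in\Sym^0$. Along it, $\alpha_{\mu,\Omega,s}(B(x,r_j))\le\dd(\mu_{x,r_j},\nu)\to0$ by \eqref{dbound} and (W3). This proves (iii).

\smallskip
(iii)$\Rightarrow$(i). Each component of $\Psi_\tau=\varphi\Psi_\tau$ is a multiple of a function in $\F$. By Remark \ref{radial}, it has integral zero against every $\nu\in\Sym^0$. Hence $|\int\Psi_\tau\,d\mu_{x,r}|\le C_\tau\,\alpha_{\mu,\Omega,s}(B(x,r))$.
\end{proof}

\section{The class $\Sym$ for three kinds of kernel}\label{specific}

Theorem \ref{apps} follows from Theorem \ref{main} and Propositions \ref{riesz}--\ref{codim} below. Indeed, if $\Sym=\{0\}$, then (ii) says that all blow-ups at almost every point vanish, and by (W1) and (W2) this means zero density. For the Riesz kernel and integer $s$ we have $\alpha_{\mu,\Omega,s}\le\alphaflat$, since $\dd(\sigma,\nu)$ is unchanged when $\nu$ is multiplied by a positive constant. Conversely, (ii) says in this case that blow-ups have the form $c\H^s|_L$ with $c\ge0$ and $0\in L$, and \eqref{dbound} gives $\alphaflat\to0$ as before.

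A measure in $\Ms$ gives no mass to a smooth surface of dimension $n<s$, because a compact piece of the surface is covered by $O(r^{-n})$ balls of radius $r$. In particular it has no atoms.

In each of our three cases, some $|x|^p\Omega(x)$ is real analytic and homogeneous, and hence a polynomial. For $\nu\in\Ms$ and $t>0$, put
$$\Phi(x)=|x|^p\Omega(x)e^{-|x|^2},\qquad u_t(x)=\int\Phi\Bigl(\frac{x-y}{t}\Bigr)d\nu(y).$$
The integral extends to an entire function of $x\in\mathbb C^d$, so $u_t$ is real analytic. It vanishes on $S(\Omega,\nu)$ by Remark \ref{radial}. This use of analyticity comes from \cite{JM}; see also \cite{KP,JNT}.

\begin{lemma}\label{surface}
Suppose that for each $\xi\ne0$ there is $t>0$ with $\widehat\Phi(t\xi)\ne0$. Let $\nu\in\Sym$, and let $W$ be an open set meeting $\supp\nu$. Then there is a ball $B\subset W$, centred on $\supp\nu$, such that $B\cap\supp\nu$ lies in a smooth hypersurface.
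\end{lemma}

\begin{proof}
If all the $u_t$ vanish identically, then $\widehat\Phi(t\,\cdot)\,\widehat\nu=0$ for all $t$, so the tempered distribution $\widehat\nu$ is supported at the origin. Then $\nu$ has a non-zero polynomial density, which is impossible since $s<d$. So some real component $u$ of some $u_t$ is not identically zero.

By analyticity, some derivative of $u$ does not vanish identically on $W\cap\supp\nu$. Choose one of least order. This order is positive, so the derivative has the form $\partial_iv$, where $v$ vanishes on $W\cap\supp\nu$. Apply the implicit function theorem to $v$ at a point of $W\cap\supp\nu$ where $\partial_iv\ne0$.
\end{proof}

\subsection{The Riesz kernel}

The expansion below is a form of the Mattila--Preiss formula \cite{MP}, \cite[Lemma 4.2]{JNT}. Iterating it on the growth exponent removes the need for doubling scales.

\begin{prop}\label{riesz}
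Let $\Omega(x)=x$. A non-zero $\nu\in\Ms$ is symmetric if and only if $s\in\mathbb Z$ and $\nu=c\H^s|_L$ for an affine $s$-plane $L$. In that case $S(\Omega,\nu)=L$.
\end{prop}

\begin{proof}
For $\nu=c\H^s|_L$, points of $L$ are symmetric by oddness. A point $x\notin L$ is not, because the component of $x-y$ normal to $L$ is the same non-zero vector for all $y\in L$.

Now let $\nu\in\Sym$ with $0\in\supp\nu$. Let $V$ be the linear span of $\supp\nu$ and $n=\dim V$, so that $n\ge s$. Put $G(y)=e^{-|y|^2/2}$ and $J(R)=\int G(y/R)\,d\nu(y)$. We claim that, for $0\le a<n$ and $R\to\infty$,
\begin{equation}\label{boot}
\nu(B(0,R))=O(R^a)\quad\Longrightarrow\quad\nu(B(0,R))=O(R^{a-1}).
\end{equation}
For $x\in\supp\nu$, Remark \ref{radial} gives $\int\nabla G(\frac{y-x}{R})\,d\nu(y)=0$, and the same holds with $0$ in place of $x$. For $R\ge|x|$, Taylor's formula gives
$$\Bigl|\nabla G\Bigl(\frac{y-x}{R}\Bigr)-\nabla G\Bigl(\frac yR\Bigr)+D^2G\Bigl(\frac yR\Bigr)\frac xR\Bigr|\le C\frac{|x|^2}{R^2}e^{-|y|/R}.$$
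Integrating, we get $\int D^2G(y/R)\,x\,d\nu(y)=O(R^{a-1})$. By linearity this holds for each $x\in V$. Taking the trace over $V$,
$$RJ'(R)-nJ(R)=\int\Bigl(\frac{|y|^2}{R^2}-n\Bigr)G\Bigl(\frac yR\Bigr)d\nu(y)=O(R^{a-1}).$$
Thus $(R^{-n}J)'=O(R^{a-n-2})$, while $R^{-n}J\to0$ because $a<n$. Integration over $(R,\infty)$ gives $J(R)=O(R^{a-1})$, which proves \eqref{boot}.

If $s<n$, we start from $a=s$ and apply \eqref{boot} until the exponent is negative, forcing $\nu=0$. So $s=n$. The growth bound now gives $\nu\ll\H^n|_V$, and hence $\H^n(\supp\nu)>0$. The gradient of the real analytic function $G*\nu$ on $V$ vanishes on $\supp\nu$, so $G*\nu$ is constant on $V$. As $\widehat G$ has no zeros, $\nu$ is a multiple of $\H^n|_V$.
\end{proof}

\subsection{The Huovinen kernel}

The next result is deduced in \cite{JM} from the classification in \cite{H}. We use reflections instead, in the spirit of the work of Agranovsky and Quinto \cite{AQ} on circular means.

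\begin{prop}\label{huo}
Let $d=2$ and $\Omega(z)=z^k/|z|^{k-1}$ with $k\geq 1$ odd. A non-zero $\nu\in\Ms$ is symmetric if and only if $s=1$ and $\nu$ is a $k$-spike. In that case $S(\Omega,\nu)=\supp\nu$.
\end{prop}

\begin{proof}
Let $\nu\in\Sym$ be non-zero, and let $\LL$ be the family of lines of positive $\nu$-measure. Rigid motions preserve symmetry, since a rotation multiplies $\Omega$ by a constant. Here $\Phi=(-\bar\partial)^ke^{-|z|^2}$, so $\widehat\Phi$ vanishes only at $0$ and Lemma \ref{surface} applies.

\smallskip\noindent\textbf{1.} \emph{Every open set $W$ that meets $\supp\nu$ meets a line of $\LL$.}
By Lemma \ref{surface}, after a rotation, there is a ball $B(x_0,2\rho)\subset W$ with $x_0\in\supp\nu$ in which $\supp\nu$ lies on a graph $\Gamma$ over $\R$ with Lipschitz constant less than $\tan\frac{\pi}{4k}$. Fix $x\in B(x_0,\rho)\cap\supp\nu$. For $r<\rho$, the circle $\partial B(x,r)$ meets $\Gamma$ in exactly two points, $x+w_+(r)$ and $x-w_-(r)$, where $|\arg w_\pm|<\frac\pi{4k}$.

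Let $\nu_\pm$ be the images under $y\mapsto|y-x|$ of the parts of $\nu|_{B(x,\rho)}$ to the right and left of $x$. Remark \ref{radial} gives $w_+^k\nu_+=w_-^k\nu_-$. Taking moduli, $\nu_+=\nu_-$. Then $w_+^k=w_-^k$, and so $w_+=w_-$, almost everywhere for this measure. Thus $\nu|_{B(x,\rho)}$ is invariant under $y\mapsto2x-y$.

Since $\nu$ has no atoms, there are arbitrarily small $h\ne0$ with $x_0+h\in\supp\nu$. Repeated reflection gives $x_0+nh\in\supp\nu$ for all integers $n$ with $|nh|<\rho$. Letting $h\to0$ with $h/|h|$ convergent, we find a segment in $\supp\nu$ centred at $x_0$. Near $x_0$ this segment is all of $\Gamma$, so the line containing it belongs to $\LL$.

\smallskip\noindent\textbf{2.} \emph{Let $L,\ell\in\LL$, and let $\nu^*$ be the reflection of $\nu$ in $L$. Then the angle between $L$ and $\ell$ is a multiple of $\pi/k$, and $\nu|_\ell=\nu^*|_\ell$ is a multiple of length.}

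We may take $L=\R$. Each $u_t$ has uncountably many zeros on $L$, and so vanishes on $L$. Equivalently, the heat extension of the distribution $\bar\partial^k\nu$ vanishes on $L$ at all positive times. Its even part $v$ with respect to $L$ satisfies $v=\partial_2v=0$ on $L$. By the heat equation all derivatives of $v$ vanish on $L$, so $v\equiv0$ by analyticity. This says that $\bar\partial^k\nu+\partial^k\nu^*=0$. Take real and imaginary parts and factor the symbols. With $e_j=e^{\pi ij/k}$ and $\partial_e$ the derivative in direction $e$, we obtain
\begin{equation}\label{pde}
\partial_{e_0}\cdots\partial_{e_{k-1}}(\nu+\nu^*)=0,\qquad\partial_{ie_0}\cdots\partial_{ie_{k-1}}(\nu-\nu^*)=0.
\end{equation}

If a signed measure $\lambda$ satisfies $\prod_j\partial_{v_j}\lambda=0$, then $\prod_j(T_{t_jv_j}-1)\lambda=0$ for all real $t_j$, where $T_v$ is translation by $v$. Suppose that no $v_j$ is parallel to $\ell$. Only countably many lines parallel to $\ell$ are charged by $|\lambda|$. So, for almost every choice of the $t_j$, every term of the expanded product other than $\pm\lambda$ restricts to zero on $\ell$. Hence $\lambda|_\ell=0$. If instead exactly one vector $v_0$ is parallel to $\ell$, we apply this to $(T_{tv_0}-1)\lambda$ and the remaining vectors. It follows that $\lambda|_\ell$ is translation invariant, and so is a multiple of length.

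Since $(\nu+\nu^*)|_\ell\ne0$, the first equation in \eqref{pde} shows that $\ell$ is parallel to some $e_j$ and that $(\nu+\nu^*)|_\ell$ is a multiple of length. As $k$ is odd, $\ell$ is parallel to no $ie_j$, so the second equation gives $(\nu-\nu^*)|_\ell=0$.

\smallskip\noindent\textbf{3.} \emph{The measure $\nu$ is a $k$-spike.}
By the first two steps, $\LL$ is non-empty, its lines carry constant weights, and reflection in any one of them permutes them and preserves the weights. The growth bound on a single line forces $s=1$. Two parallel lines would generate an infinite equally spaced family with weights bounded below, giving quadratic growth. So $\LL$ has $m\le k$ lines, and by Step 1 their union supports $\nu$.

If $m>1$, the barycentre of their crossing points is fixed by all the reflections, so it lies on all the lines. Reflection makes consecutive angles equal to $\pi/m$, and hence $m$ divides $k$. It also gives equal weights to the two neighbours of each line. Since $m$ is odd, all the weights agree.

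\smallskip\noindent\textbf{4.} \emph{The symmetric points of a spike.}
We may take $\nu=\sum_{j=0}^{m-1}\H^1|_{\omega^j\R}$ with $\omega=e^{2\pi i/m}$. Put $a_j=\operatorname{Im}(\omega^{-j}x)$. Since $\Omega(\omega z)=\Omega(z)$,
$$\int_{B(x,r)}\Omega(x-y)\,d\nu(y)=\sum_{j=0}^{m-1}h_r(a_j),\qquad h_r(a)=\int_{t^2+a^2<r^2}\Omega(t+ia)\,dt.$$
The function $h_r$ is odd and vanishes for $|a|\ge r$. If $x\in\supp\nu$, we may rotate by a power of $\omega$ to make $x$ real. Then $a_{-j}=-a_j$, and the sum vanishes. Otherwise the $a_j$ are non-zero and odd in number, so there is a least $a>0$ for which $a$ and $-a$ occur with different multiplicities. For $r$ slightly larger than $a$, the sum is a non-zero multiple of $h_r(a)$, and $h_r(a)\ne0$ because $\Omega(ia)\ne0$.
\end{proof}

\subsection{Co-dimension less than one}

As in \cite{JM}, we combine analyticity with the Fourier transform. Since Lemma \ref{surface} involves only the Schwartz function $\Phi$, we need not regularize $\nu$ or estimate truncated singular integrals.

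\begin{prop}\label{codim}
Under the hypotheses of Theorem \textup{\ref{apps}(3)}, $\Sym=\{0\}$.
\end{prop}

\begin{proof}
Let $K(x)=\Omega(x)/|x|^{d+1}$. The functions $\int_\eps^{1/\eps}t^{-d}\Phi(x/t)\frac{dt}t$ are odd and are bounded by $C|x|^{-d}$. As $\eps\to0$ they converge pointwise to $cK$ with $c>0$, so they converge to $c\operatorname{p.v.}K$ as tempered distributions. Taking Fourier transforms, and using $\widehat\Phi(0)=0$, we get
$$c\,\widehat{\operatorname{p.v.}K}(\xi)=\int_0^\infty\widehat\Phi(t\xi)\,\frac{dt}t,\qquad\xi\ne0.$$
The left side has no zeros, so Lemma \ref{surface} applies. A non-zero $\nu\in\Sym$ would therefore charge a smooth hypersurface, which is impossible for $s>d-1$.
\end{proof}

\end{document}
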